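\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\pit}{\mathrm{pit}}
\newcommand{\peak}{\mathrm{peak}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{One Rule for Maintaining Contour Trees of Dynamic Terrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Arge, M{\o}lhave, Revsb{\ae}k and Yang gave a kinetic data structure
for the contour tree of a terrain with $n$ vertices of varying height. It
spends $O(\log n)$ time per event, and each event is a tie between adjacent
vertices or between saddles on a common contour. We give a short proof of this
theorem that needs no classification of events. Each arc of the tree is
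described by the set of mesh edges that its contours cross. When two vertices
exchange heights, at most one of these sets changes, and the endpoints of an
arc can be read off from its set. This yields a single repair rule for all
events. The rule remains correct in the presence of multiple saddles.
\end{abstract}

\section{Introduction}

Elevation data is commonly stored as a planar triangulation $\M$ with a height
at every vertex, interpolated linearly over the triangles. The \emph{contour
tree} $\T$ of such a terrain records how the components of a level set are
created, joined, divided and destroyed as the level rises. It is used in flood
modeling, noise removal and the drawing of contour maps.

Terrains erode, are built upon and are surveyed again, so one would like to
repair $\T$ when heights change instead of rebuilding it. A \emph{kinetic data
structure} does this by keeping a set of inequalities, called
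\emph{certificates}, that together guarantee that the stored tree is correct.
It does work only when a certificate fails. Good bounds for this problem have
been known since 2014, by way of a catalogue of the changes that $\T$ can
undergo. In this paper we obtain the same bounds without the catalogue.

\subsection{Related Work}

The contour tree of a static terrain can be built in $O(n\log n)$
time~\cite{kreveld,carr}. Chiang et al.~\cite{chiang} build it with the help of
monotone paths in the mesh. For functions that vary over time, Edelsbrunner et
al.~\cite{edelsbrunner} classified the changes of the Reeb graph in three
dimensions. Safa and Wang~\cite{safa}, as reported in~\cite{source}, maintain a
contour tree in $O(\log n)$ time per event, with an event whenever any two
vertices share a contour.

The theorem that we reprove is due to Agarwal et al.~\cite{source}. Their proof
distinguishes auxiliary, shift, birth and death events, three kinds of mixed
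interchange, and negative interchanges. It analyzes the interchanges by
following marked and colored contours through both height and time. The
conference version~\cite{socg} also bounds the number of events, and Agarwal,
Fox and Nath~\cite{afn} treat Reeb graphs of triangulated surfaces.

Another line of work keeps every vertex in the graph and studies the exchange
of two vertices that are consecutive in height. Parsa~\cite{parsa} observed
that such an exchange alters only one level set, and only arcs incident to the
two vertices. He reattaches these arcs by querying the edges around the two
vertices in connectivity structures stored for all levels, in
$O(l\log^2 n)$ time for stars of size $l$. Oesterling et al.~\cite{oesterling}
update merge trees by such exchanges.

\subsection{Our Results}

We prove the following theorem, in the usual kinetic model recalled in
Section~\ref{sec:change}.

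\begin{theorem}\label{thm:main}
The contour tree $\T$ of a terrain with $n$ vertices, all of whose heights may
vary continuously, can be maintained by a kinetic data structure of size
$O(n)$, built in $O(n\log n)$ time, with the following properties.
\begin{enumerate}
\item[(i)] At each certificate failure, either two adjacent vertices have the
same height or two saddles are on the same contour.
\item[(ii)] If all saddles are simple, a failure is repaired in $O(\log n)$
worst-case time. More generally, the time is $O(k\log n)$ if lower links have
at most $k$ components.
\item[(iii)] The arc of $\T$ that contains a given regular vertex can be found
in $O(\log n)$ time.
\end{enumerate}
\end{theorem}

The case of simple saddles is the main result of~\cite{source}. We take from
that paper the certificates, the ascent and descent trees, and the way these
trees are used to locate a vertex or an edge in $\T$. Our
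Lemma~\ref{lem:swap} is an explicit form, for trees, of Parsa's observation.

What is new is that this one lemma can replace the entire event analysis. Two
steps make this possible. First, we insert both colliding vertices into the
tree for the duration of a repair, so that their types play no role in
reattaching the arcs. Second, we show that the arcs to be reattached can all be
found from the triangles in which one of the two vertices has the middle height
\emph{after} the exchange (Lemma~\ref{lem:find}). With simple saddles there are
at most eight such triangles, whatever the vertex degrees. Beyond the basic
facts in Section~\ref{sec:prelim}, the proof uses only link-cut trees and, for
initialization, a static contour tree algorithm.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Terrains}
As in~\cite{source}, $\M=(V,E,F)$ is a triangulation of the plane together with
a vertex $v_\infty$ at infinity, and so a triangulation of the sphere. Let
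$n=|V|$. The height function $h$ is linear on each triangle, and $v_\infty$ is
always the lowest vertex. We give $v_\infty$ a finite height below all the
others, which does not affect the contour tree. Except at isolated moments the
vertex heights are distinct, and we write $x<y$ for $h(x)<h(y)$. The lower end
of an edge is its \emph{tail} and the upper end is its \emph{head}.

\paragraph{Critical points}
The neighbors of a vertex $v$ form a cycle, its \emph{link}. Those below $v$
induce the \emph{lower link} and those above induce the \emph{upper link}. Let
$\Mid(v)$ be the set of triangles $xvy$ with $x<v<y$. These triangles mark the
places where the link passes between its lower and upper parts, so their number
gives the type of $v$ (cf.\ Banchoff~\cite{banchoff}). The vertex is an
\emph{extremum} if $|\Mid(v)|=0$, \emph{regular} if $|\Mid(v)|=2$, and a
\emph{saddle} otherwise. A saddle whose lower link has $k$ components has
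$|\Mid(v)|=2k$, and it is \emph{simple} if $k=2$. Extrema and saddles are
\emph{critical}.

\paragraph{Contours and cuts}
A \emph{contour} is a connected component of a level set of $h$. A contour that
contains no vertex is a closed polygon. We call the set of edges that it
crosses, each directed from tail to head, its \emph{cut}. Edges that are
consecutive along the contour are sides of a common triangle.

Consider a level that contains no vertex, and let $L$ be the set of vertices
below it. The cuts at this level are obtained by taking the edges from $L$ to
$V\setminus L$ and grouping together, transitively, those that share a
triangle. In particular, \emph{they depend only on $L$}.

\paragraph{Contour trees}
Let $\rho$ be the quotient map that collapses each contour to a point. Its
image is a tree, on which $h$ is still defined; see~\cite{kreveld,carr}. Taking
the contours through the vertices as nodes gives the \emph{augmented contour
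tree} $\A$, a tree with node set $V$. We call its edges \emph{arcs}. Height is
strictly monotone along each arc, and we write an arc as $(p,q)$ with $p<q$. A
regular vertex has one arc below it and one above it. To \emph{suppress} the
vertex is to merge these two arcs into one. The \emph{contour tree} $\T$ is
$\A$ with all regular vertices suppressed.

Since $\rho$ preserves height, it is injective on any path along which $h$ is
strictly monotone. Paths in a tree are unique, so we have the following
property.
\begin{enumerate}
\item[(P)] The image of a strictly monotone path in $\M$ is the tree path
between the images of its ends, and this tree path is strictly monotone.
\end{enumerate}

\paragraph{Ascent and descent trees}
Each vertex that has a lower neighbor keeps a \emph{descent pointer} to one of
them, chosen arbitrarily. These pointers form a forest. Following them from $x$
leads to a minimum, which we denote by $\pit(x)$. Likewise, \emph{ascent
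pointers} lead from $x$ to a maximum $\peak(x)$.

\section{Continuous Height Change}\label{sec:change}

We make the standard kinetic assumptions. Heights are continuous in time, a
bounded time interval contains finitely many ties, only one pair of vertices is
tied at a time, and the next time at which a given pair changes order can be
computed in $O(1)$ time. The height order therefore evolves by \emph{swaps} of
two consecutive vertices.

Throughout this section we consider one swap, at time $t_0$. Unprimed symbols
refer to a moment just before $t_0$ and primed symbols to a moment just after.
The swapped vertices are $u$ and $v$, with
\[
u<v \qquad\text{and}\qquad v<'u .
\]
They may be of any type and need not be adjacent.

\subsection{The swap rule}

We first note that an arc is determined by its cut.

\begin{lemma}\label{lem:cut}
All contours interior to an arc $(p,q)$ of $\A$ have the same cut. Its highest
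tail is $p$ and its lowest head is $q$.
\end{lemma}

\begin{proof}
Take one of these contours. Let $C$ be its cut, $a$ the highest tail of $C$ and
$b$ the lowest head. Every edge of $C$ spans the interval $[h(a),h(b)]$.
Sliding the corners of the contour along their edges therefore gives a
vertex-free contour with cut $C$ at every level strictly between $h(a)$ and
$h(b)$. In $\A$ these contours trace an open path that contains no node and has
ends $a$ and $b$. This path is the interior of an arc, which must be $(p,q)$.
\end{proof}

We can now describe the effect of a swap.

\begin{lemma}\label{lem:swap}
The tree $\A'$ is obtained from $\A$ by the following changes and no others.
\begin{enumerate}
\item[(a)] Each arc $(w,u)$ whose cut has $v$ as a head becomes $(w,v)$.
\item[(b)] Each arc $(v,w)$ whose cut has $u$ as a tail becomes $(u,w)$.
\item[(c)] The arc $(u,v)$, if present, becomes $(v,u)$.
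\end{enumerate}
\end{lemma}

\begin{proof}
The orders $<$ and $<'$ have the same initial segments, apart from the one in
each order that separates $u$ from $v$. An arc $(p,q)$ has a contour at each
initial segment $L$ that contains $p$ but not $q$, and one of these is common
to both orders exactly when $\{p,q\}\ne\{u,v\}$. The cuts at $L$ depend only on
$L$. Hence the arcs not joining $u$ and $v$ have the same family of cuts in
$\A$ as in $\A'$.

By Lemma~\ref{lem:cut}, each of these cuts gives exactly one arc in each tree,
from its highest tail to its lowest head. The lowest head changes exactly when
it was $u$ and $v$ is also a head. The highest tail changes exactly when it was
$v$ and $u$ is also a tail. This gives (a) and (b). Both trees have $n-1$ arcs,
so either both or neither have one more arc, joining $u$ and $v$. This
gives~(c).
\end{proof}

We say that the arcs in (a) and (b) \emph{move}. They can be found without
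storing any cuts. In the next lemma the triangles are chosen by the new order,
while the tree and the pointers are the old ones.

\begin{lemma}\label{lem:find}
An arc $(w,u)$ moves if and only if, for some triangle $xvy$ with $x<'v<'y$,
the path in $\A$ from $v$ to $\pit(x)$ begins $v,u,w$.
An arc $(v,w)$ moves if and only if, for some triangle $xuy$ with $x<'u<'y$,
the path in $\A$ from $u$ to $\peak(y)$ begins $u,v,w$.
\end{lemma}

\begin{proof}
We prove the first statement; the second follows by negating $h$. Let $C$ be
the cut of $(w,u)$.

Let $x$ be any neighbor of $v$ with $x<'v$, that is, with $x<u$. The mesh path
$v,x,\dots,\pit(x)$ descends, and it passes the levels just below $h(u)$ on its
first edge. By (P), $xv\in C$ if and only if the tree path from $v$ to
$\pit(x)$ contains $(w,u)$. This tree path descends and no vertex has height
between $u$ and $v$, so it contains $(w,u)$ if and only if it begins $v,u,w$.

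It remains to show that if $v$ is a head of $C$, then some edge $xv\in C$ lies
in a triangle with $x<'v<'y$. By Lemma~\ref{lem:cut}, $C$ also contains an edge
with head $u$, and that edge is not incident to $v$. Going around the contour,
we therefore find two consecutive edges of which exactly one is incident to
$v$. They are sides $xv$ and $xy$ of a triangle. Here $x$ is a tail of $C$ and
$y\ne v$ is a head, so $x<u\le y$, and hence $x<'v<'y$.
\end{proof}

\subsection{Events}

We call the swap an \emph{event} if $uv$ is an edge of $\M$ or $(u,v)$ is an
arc of $\T$. The next lemma shows that all other swaps can be ignored, and that
every event is of a kind allowed by Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:event}
Suppose that $uv$ is not an edge of $\M$. If $(u,v)$ is not an arc of $\T$,
then $\T'=\T$. If it is an arc of $\T$, then $u$ and $v$ are saddles, and they
lie on the same contour at time $t_0$.
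\end{lemma}

\begin{proof}
No edge changes direction, so no vertex changes type. If $(u,v)$ is not an arc
of $\A$, then it is not an arc of $\T$ either, since $u$ and $v$ are
consecutive. In this case no arc moves, by Lemma~\ref{lem:find}, so $\A'=\A$
and $\T'=\T$.

Now let $(u,v)$ be an arc of $\A$. Suppose that one of its ends is regular, so
that it is not an arc of $\T$. Suppressing that end, in $\A$ or in $\A'$,
amounts to contracting the arc between $u$ and $v$. By Lemma~\ref{lem:swap} the
two contractions give the same tree, so $\T'=\T$.

Otherwise both ends are critical and $(u,v)$ is an arc of $\T$. Its cut $C$ has
highest tail $u$ and lowest head $v$. A contour close to an extremum crosses
only edges incident to that extremum, so if $u$ or $v$ were an extremum, $C$
would contain an edge $uv$. Thus both are saddles. At time $t_0$ every edge of
$C$ has exactly one point at the common height of $u$ and $v$. The points on
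consecutive edges are joined by a level segment in their common triangle. These
segments form a connected subset of a level set that contains $u$ and $v$.
\end{proof}

\section{Event Handling}

In this section we turn the swap rule into a data structure and complete the
proof of Theorem~\ref{thm:main}.

\subsection{Data Structure}

We use the link-cut trees of Sleator and Tarjan~\cite{st}. They store a rooted
forest on $n$ nodes in $O(n)$ space. Linking two trees, cutting an edge,
changing a root, and finding the root or the parent of a node each take
$O(\log n)$ worst-case time. In the same time they present the path from a node
to its root as a binary tree of depth $O(\log n)$. A path with monotone heights
can therefore be searched for a given height in $O(\log n)$ time. Heights are
not stored in the trees; they are evaluated when compared.

We store $\T$, the descent forest and the ascent forest as link-cut trees. We
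also store each set $\Mid(w)$ as a doubly linked list, with a pointer from each
triangle to its entry. The size is $O(n)$, and the structure is built in
$O(n\log n)$ time using~\cite{carr}. Neither $\A$ nor any cut is stored.

To \emph{locate} a regular vertex $w$, we search for the height $h(w)$ on the
tree path from $\pit(w)$ to $\peak(w)$. By (P) this path is monotone and
contains $\rho(w)$. This proves part~(iii) of the theorem.

\subsection{Repair Mechanism}

Every event, with $u<v$ before it and $v<'u$ after it, is repaired as follows.

\begin{enumerate}
\item For each of $u$ and $v$ that is not a node of the stored tree, locate it
using the old order and insert it by subdividing its arc.
\item If $uv$ is an edge, put each of its two triangles in the list of its new
middle vertex.
\item Apply the test of Lemma~\ref{lem:find} to each triangle in $\Mid'(v)$ and
$\Mid'(u)$. Then move all the arcs found, and reverse $(u,v)$.
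\item Suppress each of $u$ and $v$ that is now regular.
\item Delete all ascent and descent pointers leaving $u$ and $v$, and then
choose new ones.
\end{enumerate}

\paragraph{Proof of correctness}
Only a triangle that contains both $u$ and $v$ can change its middle vertex. So
Step~2 restores the lists, and vertices other than $u$ and $v$ keep their
types. Let $R$ be the set of regular vertices other than $u$ and $v$. After
Step~1 the stored tree is $\A$ with $R$ suppressed. It contains the arc
$(u,v)$: either this is an arc of $\T$, or it is the image of the edge $uv$, by
(P). Suppressing $R$ only replaces chains of arcs by single arcs. It does not
affect which arc a path uses at $u$ or $v$, and it commutes with moving the end
of an arc between $u$ and $v$. By Lemmas~\ref{lem:swap} and~\ref{lem:find},
Step~3 therefore produces $\A'$ with $R$ suppressed, and Step~4 produces $\T'$.
Pointers leaving other vertices stay valid, so Step~5 restores both forests.

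\paragraph{Running time}
A test in Step~3 finds $\pit(x)$ or $\peak(y)$, makes it the root of the stored
tree, and asks for at most two parents. There are at most $4k$ tests, and each
finds at most one arc. In Step~5, any triangle of $\Mid'(w)$ supplies both
pointers of $w\in\{u,v\}$. If there is no such triangle, then $w$ is an
extremum and any neighbor serves for its one pointer. The repair thus takes
$O(k)$ link-cut operations and alters $O(k)$ arcs.

\subsection{Event Detection}

We keep the certificate $h(p)<h(q)$ for each pair $p<q$ that is joined by an
edge of $\M$ or an arc of $\T$. These $O(n)$ certificates are held in a
priority queue ordered by failure time. Their failures are exactly the events,
so Lemma~\ref{lem:event} gives part~(i) of the theorem.

A swap that is not an event leaves $\T$ unchanged, by Lemma~\ref{lem:event}. It
also leaves the lists and pointers valid, since it reverses no edge. Hence the
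structure stays correct between events. At an event we run the repair and
update the certificates of the pair $u,v$ and of the $O(k)$ altered arcs. This
takes $O(k\log n)$ time in the worst case, and $k\le2$ when all saddles are
simple. This gives part~(ii) and completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Extensions and Applications}

We close by recovering some further statements of~\cite{source,socg} about
contour trees. We do not revisit the application to persistence pairs
in~\cite{source}, which needs additional certificates.

\subsection{Updating the mesh}

To change the height of one vertex $v$, move it linearly to its new value. Only
certificates involving $v$ can fail. By Lemma~\ref{lem:cut} and (P), each arc at
$v$ begins the image of an edge at $v$, so there are $O(\deg v)$ such
certificates. The cost is $O(\deg v)$ to build the queue, plus one repair per
event.

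In~\cite{source}, vertex insertions, vertex deletions and edge flips are
composed of such height changes and of retriangulations of $O(1)$ triangles
that leave the function $h$ unchanged. A retriangulation of this kind does not
affect $\T$. We renew the list entries of the triangles involved, the
certificates of their edges and, as in Step~5, the pointers of their vertices.
This takes $O(\log n)$ time.

\subsection{The number of events}

Suppose that each pair of vertices swaps $O(1)$ times. Then $O(n)$ events occur
on edges of $\M$. At any other event the cut of $(u,v)$ contains an edge $xv$
with $x<u$. By (P) the image of this edge enters $u$ along an arc $(w,u)$. That
arc moves, so $\T$ changes. The number of events is therefore $O(n+\kappa)$,
where $\kappa$ is the number of times the labeled tree $\T$ changes, as
in~\cite{socg}.

\subsection{Colors and event types}

In~\cite{source} a contour is called blue if the terrain just inside it is
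lower than the contour, and red otherwise. The two sides of a contour on an arc
are the preimages of the two parts into which it divides the tree, and the
outside is the one that contains $v_\infty$. So when $\T$ is rooted at
$v_\infty$, an arc is blue exactly when its upper end is the parent. Colors can
thus be queried in $O(\log n)$ time and need no maintenance.

The named events of~\cite{source} are instances of Lemma~\ref{lem:swap}. For
example, in a birth event $u$ and $v$ are regular and just one of the two outer
arcs moves, which leaves $u$ or $v$ as a leaf. In a mixed interchange with two
arcs below $u$ and two above $v$, a sign interchange moves all four, while a
red or blue event moves one of each pair. In a negative interchange, the arc
above $v$ and one of the arcs below $u$ move.

\end{document}
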